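# Coloring count cones of small planar graphs, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák and Lidický conjectured a linear inequality between the numbers of ways in which the 4-colorings of the outer 5-cycle of a plane graph extend to the whole graph. They verified its dual form by computer for plane near-cubic graphs with fewer than 30 vertices. We prove this result by hand, using only boundaries of length at most six.

&nbsp;

Let $D$ be a connected loopless plane graph whose outer face is bounded by a cycle $u_0u_1u_2u_3u_4$. By the Four Color Theorem [1], some 4-coloring of $D$ uses only three colors on this cycle. Dvořák and Lidický [6] conjectured that at least a quarter of the 4-colorings do.

Up to permuting the colors, the cycle has ten 4-colorings. For $i\in\mathbb Z_5$, one of them uses three colors, with the color of $u_i$ appearing only once; let $a_i$ be its number of extensions to $D$. Another uses four colors, with $u_{i-1}$ and $u_{i+1}$ colored alike; let $b_i$ be its number of extensions.

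**Conjecture 1** (Dvořák and Lidický [6])**.** $3\sum_i a_i\ge\sum_i b_i$.

The conjecture implies the Four Color Theorem. The main result of [6] is that it holds for small graphs.

**Theorem 2.** *Conjecture 1 holds if $D$ has at most 17 vertices, even when the outer face is bounded by a closed walk of length five that is not a cycle.*

The dual statement, about near-cubic graphs with fewer than 30 vertices, is Corollary 16 below. The proof in [6] rests on three computer-generated cones, for boundaries of length six, seven and eight, with 102, 22605 and 4330 rays. The proof in this note needs neither a computer nor the Four Color Theorem, and its calculations are included.

The idea is to rewrite the conjecture as a linear form in fifteen coloring counts of a hexagon, and then shrink the hexagon one vertex at a time. In a graph this small, only four disks can block the shrinking, and each is a non-negative combination of smaller graphs. If the shrinking is not blocked, a Kempe chain inequality soon shows that the form is non-negative. A short additional argument handles the graphs in which the process cannot start.

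Several ingredients are known. Lemma 5, the removal of short separating cycles by means of cones, and the deletion of boundary vertices one at a time come from [6]. The use of counts in reducibility arguments is the block-count method [5, 7]. Short separating cycles and rings of degree-five vertices were studied by Birkhoff [2]. The linear identities below are cases of the equations of Birkhoff and Lewis [3], and Lemma 9 is in the spirit of their reduction formulas. Our fifteen coordinates correspond to the perfect matchings on six points in Penrose's calculus [8]. The comparison of adjacent vertices at the end of the proof resembles Kászonyi's theorem on pentagons in snarks; see [4].

## 1 Definitions

Graphs may have loops and parallel edges. Colorings are proper and use the colors $1,2,3,4$.

### 1.1 Patches and their colorings

A *$k$-patch* is a connected plane graph $X$ whose outer face is bounded by a closed walk $c_1\dots c_k$. We write a coloring $\psi$ of the abstract $k$-cycle as a word. Let $N_X(\psi)$ be the number of colorings of $X$ that give each $c_i$ the color $\psi_i$. This depends only on the *type* of $\psi$, that is, on its partition of the positions into color classes. We call $N_X$ the *count vector* of $X$.

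A *disk* is a simple patch bounded by a cycle, all of whose inner faces are triangles. Its vertices off the boundary are *interior*. The *inner degree* $\delta(c)$ of a boundary vertex $c$ is the number of non-boundary edges at $c$.

A *filling* of a cycle is obtained by drawing some edges and at most one vertex inside it, and then contracting some of the new edges. A disk $X$ is *reducible* if $N_X$ is a non-negative combination of count vectors of fillings of its boundary, each with fewer vertices than $X$. Substituting these fillings for $X$ gives the following.

**Observation 3.** *If a cycle of a $k$-patch $D$ bounds a reducible disk, then $N_D$ is a non-negative combination of count vectors of $k$-patches with fewer vertices than $D$.*

### 1.2 Kempe chains

Call the colors $1,2$ *low* and $3,4$ *high*. A *chain* of a coloring is a component of the subgraph induced by the low vertices, or of the one induced by the high vertices. To *switch* a chain is to exchange its two colors. This does not change the set of chains.

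**Lemma 4.** *Declare each boundary position of a patch $X$ low or high, and let $i<j<k<l$ be positions that are alternately low and high. Then*
$$\sum_\psi(-1)^{\psi_i+\psi_j+\psi_k+\psi_l}N_X(\psi)=0,$$
*where $\psi$ ranges over the words that respect the declaration.*

*Proof.* Consider a coloring counted in the sum. If $c_i$ and $c_k$ lie in different chains, switch the chain of $c_i$. Otherwise $c_j$ and $c_l$ lie in different chains by planarity, and we switch the chain of $c_j$. This is a sign-reversing involution. ∎

If the declaration splits the boundary into four intervals, only four types occur in the sum. For example, every 4-patch satisfies
$$N(1313)+N(1324)=N(1314)+N(1323).\tag{1}$$
The four fillings obtained by drawing or contracting one chord are the indicator vectors of the four pairs consisting of one type from each side of (1). They therefore generate all non-negative solutions of (1). Also, a triangle has only one type of coloring. Hence *every disk with boundary of length at most four and with an interior vertex is reducible*.

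## 2 The cone for five boundary vertices

We label the boundary of a 5-patch $u_0\dots u_4$ and define $a_i,b_i$ as in the introduction. Lemma 4, with $u_i,u_{i+2},u_{i+3}$ low, gives
$$a_{i+3}+b_{i+4}=a_{i+2}+b_{i+1}.\tag{2}$$
It follows that
$$\Phi=a_i+a_{i+2}+a_{i+3}-b_i$$
does not depend on $i$. Since $5\Phi=3\sum a_i-\sum b_i$, Conjecture 1 says that $\Phi\ge0$.

Consider the following eleven fillings, whose count vectors have entries 0 and 1.

- Contracting the chord $u_{i-1}u_{i+1}$ gives a vector $\mathbf p_i$ supported on $a_{i+2},a_{i+3},b_i$.
- Drawing both chords at $u_i$ gives a vector $\mathbf q_i$ supported on $a_i,b_i,b_{i+2},b_{i+3}$.
- The wheel gives the vector $\mathbf a$ supported on $a_0,\dots,a_4$.

**Lemma 5.** *If a 5-patch $D$ satisfies $\Phi(D)\ge0$, then $N_D$ is a non-negative combination of these eleven vectors.*

*Proof.* On $\mathbb Z_5$, draw an arc from $i+2$ to $i+3$ with weight $a_i$, and an arc from $i+1$ to $i-1$ with weight $b_i$. By (2) the weights form a circulation, so they are a non-negative combination of directed cycles. Each arc is a step of $1$ or $3$. Thus the directed cycles are the $\mathbf p_i$, the $\mathbf q_i$, $\mathbf a$, and the cycle $\mathbf b$ supported on $b_0,\dots,b_4$.

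Choose a combination in which the coefficient of $\mathbf b$ is least, and suppose it is positive. Since
$$\mathbf p_i+\mathbf b=\mathbf q_{i+2}+\mathbf q_{i+3}\qquad\text{and}\qquad\mathbf a+3\mathbf b=\textstyle\sum_i\mathbf q_i,$$
the coefficients of all $\mathbf p_i$ and of $\mathbf a$ are zero. But $\Phi(\mathbf q_i)=0$ and $\Phi(\mathbf b)=-1$, so $\Phi(D)<0$. ∎

## 3 Six boundary vertices

### 3.1 Coordinates

A hexagon has 31 types of colorings. We name them as follows, listing the color classes with more than one element. Each name also denotes the corresponding entry of a count vector, and indices are cyclic.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $t_i$ | 246 | 135 | | | | |
| $\ell_i$ | 14, 26, 35 | 13, 25, 46 | 15, 24, 36 | | | |
| $s_i$ | 14, 26 | 13, 25 | 24, 36 | 14, 35 | 25, 46 | 15, 36 |
| $d_i$ | 25, 36 | 14, 36 | 14, 25 | | | |
| $\alpha_i$ | 246, 35 | 135, 46 | 246, 15 | 135, 26 | 246, 13 | 135, 24 |
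| $\beta_i$ | 13, 26 | 13, 24 | 24, 35 | 35, 46 | 15, 46 | 15, 26 |
| $\gamma_i$ | 26, 35 | 13, 46 | 15, 24 | | | |

The other two types are $z$, with classes 14, 25, 36, and $o$, with classes 135, 246. The fifteen numbers $t_i,\ell_i,s_i,d_i,z$ will be our coordinates. Rotating or reflecting the boundary acts on their indices in the same way. In the sums below, each coordinate is taken once.

**Lemma 6.** *Every 6-patch satisfies*
$$\alpha_i=t_i+\ell_i-s_i,\qquad\beta_i=s_i+s_{i+1}-d_{i+2},\qquad\gamma_i=\ell_i+d_i-z,$$
$$o=\textstyle\sum t_j+\sum\ell_j-\sum s_j+\sum d_j-z,$$
*and the following quantity is non-negative:*
$$g_i:=\alpha_i+\beta_{i-1}+\beta_i-\gamma_i=t_i+s_{i-1}+s_i+s_{i+1}-\textstyle\sum d_j+z.$$

*Proof.* We may take $i=1$. The first three identities are Lemma 4 with low positions $\{1,2,4,6\}$, $\{1,3,4\}$ and $\{2,3,5,6\}$, respectively. With low positions $\{1,3,5\}$ and the sign taken at $1,2,3,4$, Lemma 4 reads
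$$o+\alpha_5+\alpha_6+\beta_2+\beta_4+\beta_5+\beta_6+\gamma_1=\alpha_1+\alpha_2+\alpha_3+\alpha_4+\beta_1+\beta_3+\gamma_2+\gamma_3.$$
Substituting the first three identities gives the formula for $o$.

For the inequality, consider an extension of the word $231413$, of type $\gamma_1$. If the chain of $c_4$ contains neither $c_2$ nor $c_6$, switch it; the boundary becomes $231313$. If it contains $c_2$, switch the chain of $c_3$; by planarity the boundary becomes $232413$. Otherwise switch the chain of $c_5$ to get $231423$. These words have types $\alpha_1,\beta_1,\beta_6$, and the map is injective. ∎

For a 6-patch $X$, let $H_iX$ be obtained by adding a vertex in the outer face, adjacent to $c_{i-1},c_i,c_{i+1}$, which becomes the new $c_i$. The old $c_i$ has one available color if $c_{i-1}$ and $c_{i+1}$ are colored differently, and two otherwise. Listing these colors gives the following rule.

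**Observation 7.** *The coordinates of $H_iX$ arise from those of $X$ by the exchanges*
$$t_{i+1}\leftrightarrow s_{i+3},\qquad\ell_{i\pm2}\leftrightarrow s_{i\pm2},\qquad d_{i\pm1}\leftrightarrow s_{i\mp1},\qquad d_i\leftrightarrow z,$$
*together with*
$$\begin{aligned}
t_i(H_iX)&=\alpha_{i-2}+\alpha_{i+2}=2t_i+\ell_{i-2}+\ell_{i+2}-s_{i-2}-s_{i+2},\\
\ell_i(H_iX)&=\alpha_{i+3}+\gamma_i=2\ell_i+t_{i+1}-s_{i+3}+d_i-z,\\
s_i(H_iX)&=\beta_{i-1}+\beta_i=2s_i+s_{i-1}+s_{i+1}-d_{i-1}-d_{i+1},
\end{aligned}$$
*where the right-hand sides are evaluated at $X$.*

Let $W$ be the wheel with six spokes. Let $Y_i$ be the hexagon with the chord $c_{i-1}c_{i+1}$ and one interior vertex, adjacent to all boundary vertices except $c_i$. Put
$$P_2=H_2Y_1,\qquad P_3=H_3P_2,\qquad P_4=H_2P_3.$$
The interior vertices of $P_2,P_3,P_4$ have degree five and induce an edge, a triangle, and two triangles sharing an edge, respectively.

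Two more constructions are needed. For a disk $X$ bounded by $x_1\dots x_6$, let $RX$ be obtained by surrounding it with a hexagon $c_1\dots c_6$ and joining each $x_i$ to $c_i$ and $c_{i+1}$. Finally, the disk $Q$ consists of

- a boundary $c_1\dots c_6$;
- an inner cycle $x_1\dots x_6m$, where $x_i$ is adjacent to $c_i,c_{i+1}$ and $m$ is adjacent to $c_1$;
- two adjacent vertices $p,q$, where $p$ is also adjacent to $m,x_1,x_2,x_3$ and $q$ to $x_3,x_4,x_5,x_6,m$.

In Table 1, the first two rows are immediate and the next three follow from Observation 7. The last four are computed in the proof of Lemma 9.

**Table 1.** Count vectors.

| | $t_1\,t_2$ | $\ell_1\,\ell_2\,\ell_3$ | $s_1\dots s_6$ | $d_1\,d_2\,d_3$ | $z$ |
|---|---|---|---|---|---|
| $W$ | 0 0 | 1 1 1 | 0 0 0 0 0 0 | 0 0 0 | 1 |
| $Y_1$ | 0 0 | 0 1 1 | 0 0 1 0 1 0 | 1 0 0 | 1 |
| $P_2$ | 1 1 | 0 0 0 | 0 0 1 0 0 1 | 1 1 0 | 0 |
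| $P_3$ | 2 1 | 0 0 0 | 0 1 0 1 0 1 | 0 0 0 | 0 |
| $P_4$ | 0 0 | 1 2 1 | 0 2 0 0 2 0 | 0 0 0 | 0 |
| $RW$ | 4 4 | 0 0 0 | 2 2 2 2 2 2 | 4 4 4 | 4 |
| $RP_2$ | 0 0 | 3 6 3 | 2 4 2 2 4 2 | 6 4 6 | 8 |
| $RP_3$ | 0 0 | 4 4 4 | 2 2 2 2 2 2 | 2 2 2 | 6 |
| $Q$ | 0 1 | 4 4 4 | 4 2 2 4 2 3 | 1 5 3 | 5 |

### 3.2 Thick disks

A disk is *tight* if its interior vertices have degree at least five and no cycle of length at most five, other than the boundary, has two or more vertices inside. Each such cycle then either has no vertex inside, or is a 5-cycle bounding a wheel. A disk is *thick* if all inner degrees are at least two.

**Lemma 8.** *Let $X$ be a tight disk bounded by a cycle $K$ of length five or six.*

(a) *If $K$ has a chord, then some vertex of $K$ has inner degree zero.*

*Suppose further that $X$ is thick.*

(b) *The interior neighbors of $K$ form a cycle $K'$ of length $\sum_{c\in K}(\delta(c)-1)$. Exactly $|K|$ of its vertices, called* shared*, have two neighbors on $K$, and these are consecutive. The others, called* private*, have one.*

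(c) *If $K'$ has a chord, then $X$ has at least 10 interior vertices. It has at least 14 if, in addition, no three consecutive vertices of $K'$ are shared.*

(d) *If $K'$ has no chord, then the vertices inside $K'$ induce a non-empty connected graph $J$, whose outer face has length*
$$\lambda=|K'|-|K|+\sum_{w\in K'}(\deg w-5).$$

*Proof.* (a) The chord cuts off a triangle or a quadrilateral with no vertex inside. Some vertex of it, other than the ends of the chord, has inner degree zero.

(b) Suppose an interior vertex $w$ has two neighbors on $K$. Together with a shortest arc of $K$ between them, $w$ forms a cycle of length at most five, which is empty or bounds a wheel. An internal vertex of the arc would have inner degree at most one. So the arc is an edge and the cycle is a face. Hence, listing the interior neighbors of $K$ in order, with the third vertex of each boundary face listed once, produces no repetition.

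In the disk bounded by $K'$, a shared vertex $w$ has inner degree $\deg w-4\ge1$, and a private one has inner degree $\deg w-3\ge2$.

(c) On each side of the chord, take a minimal part of this disk cut off by a chord. Such a part is chordless, so it has an interior vertex. It is therefore either a wheel with boundary of length at least five, or it has at least two interior vertices and boundary of length at least six. This gives $|K'|\ge8$ with at least two vertices inside. A wheel yields three consecutive shared vertices. If neither part is a wheel, then $|K'|\ge10$ with at least four vertices inside.

(d) The neighbors of $K'$ inside it, taken in order, form a closed walk meeting every component of $J$. This walk bounds the outer face of $J$, and each vertex of $K'$ contributes its inner degree minus one to its length. ∎

**Lemma 9.** *Up to relabeling the boundary, the only tight thick disks with six boundary vertices and at most nine interior vertices are $RW$, $RP_2$, $RP_3$ and $Q$. All four are reducible.*

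*Proof.* By Lemma 8, $K'$ is chordless, $|K'|\ge6$ and $|K'|+|J|\le9$. The degrees of the vertices of $J$ in the disk sum to $|K'|+\lambda+2|E(J)|$.

- If $|J|=1$, then $\lambda=0$, so $|K'|=6$ and the disk is $RW$.
- If $|J|=2$, the two degrees sum to $|K'|+4$. For $|K'|=6$ we get $RP_2$. For $|K'|=7$ the degrees are five and six, the private vertex is adjacent to both, and we get $Q$.
- If $|J|=3$, then $|K'|=6$. A path would have degree sum 14, which is too small. So $J$ is a triangle with degree sum 15, and we get $RP_3$.

To compute $N_{RX}$, fix the boundary word and list the possible words $x_1\dots x_6$; each $x_i$ has two available colors.

| type | boundary | words $x_1\dots x_6$ |
|---|---|---|
| $t_1$ | 142434 | 231213, 313212, 213123, 213213 |
| $\ell_1$ | 123132 | 342414, 414243, 414213, 312414, 314214, 412413 |
| $s_1$ | 123142 | 414313, 342314, 414213, 412313, 314234, 314214, 312314, 314314 |
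| $d_1$ | 123423 | 341314, 412142, 342314, 312142, 341312, 412342, 412312, 342142, 312342, 342312, 312314, 341342, 312312, 342342 |
| $z$ | 123123 | 312312, with color 4 substituted on any of the 18 independent sets |

Reading off their types gives the following formulas and their rotations, with the right-hand sides evaluated at $X$:
$$\begin{aligned}
t_1(RX)&=\ell_1+\ell_2+\ell_3+z,\\
\ell_1(RX)&=t_1+t_2+s_2+s_5+d_1+d_3,\\
s_1(RX)&=\ell_2+s_1+s_2+s_5+s_6+d_1+d_3+z,\\
d_1(RX)&=\ell_1+\ell_3+s_1+s_3+s_4+s_6+2\textstyle\sum d_j+2z,\\
z(RX)&=t_1+t_2+\textstyle\sum s_j+2\sum d_j+4z.
\end{aligned}$$
These yield the rows $RW$, $RP_2$, $RP_3$ of Table 1.

For $Q$, the next table lists the colorings of $x_1x_2x_3$ followed by the colors available for $p$, and the colorings of $x_3x_4x_5x_6$ followed by those available for $q$. Colorings leaving no available color are omitted. To obtain the count, pair the entries that agree on $x_3$ and color $p,q$ differently, and count the colors for $m$, which must avoid those of $c_1,x_1,x_6,p,q$. For instance, in row $t_2$ the only pair is 323/1 with 3121/4, and it leaves one color for $m$.

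| type | boundary | $x_1x_2x_3/p$ | $x_3x_4x_5x_6/q$ | count |
|---|---|---|---|---|
| $t_1$ | 142434 | 213/4, 231/4, 313/24 | 1212/34, 1213/4, 3123/4, 3212/4, 3213/4 | 0 |
| $t_2$ | 414243 | 231/4, 321/4, 323/14 | 1312/4, 1321/4, 3121/4 | 1 |
| $\ell_1$ | 123132 | 312/4, 314/2, 342/1, 412/3, 414/23 | 2414/3, 4214/3, 4243/1 | 4 |
| $\ell_2$ | 212313 | 341/2, 431/2, 434/12 | 1241/3, 1421/3, 1424/3, 4241/3 | 4 |
| $\ell_3$ | 321231 | 134/2, 143/2, 434/12 | 3424/1, 4124/3, 4142/3 | 4 |
| $s_1$ | 123142 | as for $\ell_1$ | 2313/4, 4214/3, 4234/1, 4313/2, 4314/2 | 4 |
| $s_2$ | 212314 | as for $\ell_2$ | 1231/4, 1421/3, 1431/2 | 2 |
| $s_3$ | 421231 | 134/2, 143/2, 343/12 | 3123/4, 3143/2, 3423/1, 4142/3, 4143/2 | 2 |
| $s_4$ | 142123 | 213/4, 214/3, 234/1, 313/24, 314/2 | 3414/2, 4314/2, 4342/1 | 4 |
| $s_5$ | 314212 | 231/4, 421/3, 423/1, 431/2 | 1341/2, 1431/2, 1434/2, 3431/2, 3434/12 | 2 |
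| $s_6$ | 231421 | 123/4, 142/3, 143/2, 423/1 | 2343/1, 3134/2, 3143/2 | 3 |
| $d_1$ | 123423 | 312/4, 341/2, 342/1, 412/3 | 1312/4, 1314/2, 2142/3, 2312/4, 2342/1 | 1 |
| $d_2$ | 312342 | 231/4, 234/1, 241/3, 431/2, 434/12 | 1214/3, 1231/4, 4131/2, 4134/2, 4214/3, 4234/1 | 5 |
| $d_3$ | 231234 | 123/4, 124/3, 143/2, 423/1, 424/13 | 3121/4, 3123/4, 3413/2, 3423/1, 4121/3 | 3 |
| $z$ | 123123 | as for $\ell_1$ | 2312/4, 2342/1, 2412/3, 2414/3, 4314/2, 4342/1 | 5 |

It remains to prove reducibility. Write $\mathbf t_i,\boldsymbol\ell_i,\mathbf s_i,\mathbf d_i,\mathbf z$ for the unit vectors in our coordinates. We use these fillings.

| filling | count vector |
|---|---|
| contract $c_{i-1}c_{i+1}$ and $c_{i+1}c_{i+3}$ | $\mathbf t_i$ |
| contract $c_{i-1}c_{i+1}$ and $c_{i+2}c_{i+4}$ | $\boldsymbol\ell_i$ |
| contract $c_{i-1}c_{i+1}$, draw $c_{i+2}c_{i+4}$ | $\mathbf t_i+\mathbf s_i$ |
| contract $c_{i-1}c_{i+1}$, draw $c_{i+1}c_{i+3}$ | $\boldsymbol\ell_i+\mathbf s_i$ |
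| contract $c_ic_{i+3}$ | $\mathbf e_i=\boldsymbol\ell_i+\mathbf s_i+\mathbf s_{i+3}+\mathbf d_{i+1}+\mathbf d_{i+2}+\mathbf z$ |
| draw the triangle $c_ic_{i+2}c_{i+4}$ | $\mathbf f_i=\mathbf t_i+\mathbf s_i+\mathbf s_{i+2}+\mathbf s_{i+4}+\mathbf d_1+\mathbf d_2+\mathbf d_3+\mathbf z$ |
| $Y_i$ | $\mathbf y_i=\boldsymbol\ell_{i+1}+\boldsymbol\ell_{i+2}+\mathbf s_{i+2}+\mathbf s_{i+4}+\mathbf d_i+\mathbf z$ |

By Table 1,
$$\begin{aligned}
N_{RW}&=2(\mathbf t_1+\mathbf t_2+\mathbf f_1+\mathbf f_2),\\
N_{RP_2}&=2\mathbf e_1+4\mathbf e_2+2\mathbf e_3+\boldsymbol\ell_1+2\boldsymbol\ell_2+\boldsymbol\ell_3,\\
N_{RP_3}&=\mathbf y_1+\dots+\mathbf y_6,\\
N_Q&=3\mathbf e_1+\mathbf e_3+\mathbf y_5+(\mathbf t_2+\mathbf s_4)+2(\boldsymbol\ell_2+\mathbf s_2)+2(\boldsymbol\ell_2+\mathbf s_5)+2(\boldsymbol\ell_3+\mathbf s_6).
\end{aligned}$$
By Lemma 6, equality in the fifteen coordinates implies equality for all types. ∎

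### 3.3 The conjecture on a hexagon

Define the linear form $k_2=o+s_3+s_6-\ell_3$.

**Lemma 10.** *Let $D$ be obtained from a 6-patch $X$ by adding a vertex $u_0$ in the outer face, adjacent to $c_3,c_4,c_5,c_6$, so that $u_1u_2u_3u_4=c_6c_1c_2c_3$. Then*
$$a_0=o+\alpha_4+\alpha_5,\qquad a_2=s_6+d_2,\qquad a_3=s_3+d_1,\qquad b_0=\ell_3+z,$$
*and $\Phi(D)\ge2k_2(X)$.*

*Proof.* Color $u_0\dots u_4$ by $32121$, $23123$, $13123$ and $43123$ in turn, and list the colorings of $c_4c_5$. This gives the four formulas. By Lemma 6,
$$a_0+a_2+a_3-b_0=2k_2+\beta_1.\qquad∎$$

For a linear form $k$, let $kH_i$ be the form $X\mapsto k(H_iX)$. Each row of Table 2 after the first comes from an earlier row by one substitution of Observation 7.

**Table 2.** Coefficients of linear forms.

| | $t_1\,t_2$ | $\ell_1\,\ell_2\,\ell_3$ | $s_1\dots s_6$ | $d_1\,d_2\,d_3$ | $z$ |
|---|---|---|---|---|---|
| $k_2$ | 1, 1 | 1, 1, 0 | −1, −1, 0, −1, −1, 0 | 1, 1, 1 | −1 |
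| $k_3=k_2H_3$ | 2, 0 | 0, 0, 0 | 0, 1, 0, 1, 0, 1 | −1, −1, −1 | 1 |
| $k_4=k_3H_4$ | 0, 0 | 0, 1, 1 | 2, 0, 0, 2, 0, 0 | 1, −1, −1 | −1 |
| $k_5=k_4H_2$ | 1, 0 | 2, 2, 0 | −1, 0, 1, 0, −1, 1 | 0, 0, 2 | −2 |
| $k_5H_3$ | 2, 1 | 0, 0, 0 | 1, 1, 2, 1, 1, 0 | −1, −1, −2 | 2 |
| $k_5H_6$ | 1, 0 | 0, 0, 0 | 1, 2, 1, 2, 1, 2 | −2, −2, −2 | 2 |
| $k_5H_1$ | 2, 2 | 4, 0, 2 | −2, 1, −1, −2, 1, −1 | 0, 2, 1 | −2 |
| $k_5H_1H_2$ | 1, 4 | 0, 0, 1 | 2, 2, 1, 2, 2, 0 | −2, −2, −3 | 2 |

**Lemma 11.** (a) *If $X$ is a disk with six boundary vertices and $\delta(c_3)\le1$, then $k_5(X)\ge0$.*

(b) *The form $k_5H_1H_2$ is non-negative on every 6-patch.*

*Proof.* Table 2 and Lemma 6 give
$$\begin{aligned}
k_5&=\alpha_1+\alpha_5+2\gamma_3+\ell_1+\ell_2+s_3+s_6-t_1-2\ell_3,\\
k_5H_3&=g_2+\beta_4+2t_1+s_3+z,\\
k_5H_1H_2&=g_2+g_5+\alpha_6+\beta_4+2t_2+s_1+s_2.
\end{aligned}$$
If $\delta(c_3)=0$, then $c_2c_4$ is an edge, so $t_1=\ell_3=0$ and the first line applies. If $\delta(c_3)=1$, then $X=H_3(X-c_3)$ and the second line applies. The third line proves (b). ∎

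## 4 A smallest counterexample

Suppose that Theorem 2 is false. Consider a 5-patch $D$ with $\Phi(D)<0$ and with as few vertices as possible, so $|V(D)|\le17$. It has no loops, and every $b_i$ is positive, since $\Phi\ge-b_i$. If $u_{i-1}$ and $u_{i+1}$ were equal, then $b_{i+1}$ would vanish. If they were adjacent, then $b_i$ would vanish. So the boundary $C$ of $D$ is an induced cycle.

Parallel edges do not affect colorings. We may thus choose $D$ simple and, subject to this, with as many edges as possible. By Observation 3, no cycle of $D$ bounds a reducible disk.

**Lemma 12.** *$D$ is a tight thick disk.*

*Proof.* A non-triangular inner face would contain two distinct non-adjacent vertices. Drawing an edge $e$ between them gives $N_D=N_{D+e}+N_{(D+e)/e}$, and neither graph on the right is a counterexample. Hence $D$ is a disk.

By Section 1.2, cycles of length at most four have no vertex inside, so interior vertices have degree at least five. A 5-cycle other than $C$ bounds a disk with fewer vertices than $D$, which therefore satisfies $\Phi\ge0$. By Lemma 5, this disk is reducible if it has two or more interior vertices. Hence $D$ is tight.

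Since $C$ is induced, $\delta(u_i)\ge1$. Suppose $u_i$ has only one interior neighbor $w$, and replace $u_i$ by $w$ in $C$. If the resulting cycle is empty, then $D$ is a wheel and $\Phi(D)=3$. Otherwise it bounds a wheel, and $w$ has degree four. Both are impossible. ∎

Let $T$ be the triangulation obtained from $D$ by adding a vertex $v$ adjacent to all of $C$. It has at most 18 vertices and minimum degree five. From now on, degrees are taken in $T$.

**Lemma 13.** *No two consecutive vertices of $C$ have degree five.*

*Proof.* Suppose that $u_0$ and $u_4$ do. Let $X_2=D-u_0$, labeled as in Lemma 10, so that $k_2(X_2)<0$.

For a disk $X\subseteq X_2$ bounded by a hexagon, put $\delta_i=\delta(c_i)$, and let $\rho_i$ be the number of edges of $T$ at $c_i$ drawn outside $X$. Then $\delta_i+\rho_i\ge3$. If all inner degrees are positive and $\delta_i=1$, then by Lemma 8(a), $X'=X-c_i$ is again such a disk, and $X=H_iX'$. Passing to $X'$ resets $\rho_i$ to 1 and increases $\rho_{i-1}$ and $\rho_{i+1}$ by one.

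For $X_2$ we have $\rho=112112$ and $\delta_3=1$. Deleting $c_3$ gives a disk $X_3$ with $\rho=121212$ and $k_3(X_3)<0$. It has at most nine interior vertices. By Lemma 9, neither $X_3$ nor any later disk is thick. So each of them has a position $i$ with $\delta_i\le1$, and necessarily $\rho_i\ge2$. We use the symmetries visible in Table 2 to choose $i$.

For $X_3$, both $k_3$ and $\rho$ are invariant under rotation by two, so we may take $i=4$. We obtain $X_4$ with $\rho=122122$ and $k_4(X_4)<0$.

Both $k_4$ and this $\rho$ are invariant under $j\mapsto j+3$ and $j\mapsto2-j$, so we may take $i=2$. We obtain $X_5$ with $\rho=213122$ and $k_5(X_5)<0$.

By Lemma 11(a), $X_5$ has $\delta_3\ge2$. Thus all its inner degrees are positive, and $i\in\{1,5,6\}$. By the symmetry $j\mapsto6-j$, we may take $i\in\{1,6\}$. Let $X_6=X_5-c_i$.

- If $i=6$, then $\rho=313131$ and $k_5H_6(X_6)<0$. By rotation by two, we may assume that $X_6$ has $\delta_3\le1$. This contradicts Lemma 11(a) for $H_6X_6$.
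- If $i=1$, then $\rho=123123$ and $k_5H_1(X_6)<0$. By rotation by three, we may assume that $X_6$ has $\delta_3\le1$ or $\delta_2=1$. The former contradicts Lemma 11(a) for $H_1X_6$. The latter contradicts Lemma 11(b) for $X_6-c_2$. ∎

Let $C'$ be the cycle given by Lemma 8(b) for $D$. Two consecutive shared vertices of $C'$ are the interior neighbors of a vertex of $C$ of degree five. By Lemma 13, no three consecutive vertices of $C'$ are shared. As $D$ has at most 12 interior vertices, $C'$ is chordless by Lemma 8(c). Let $J$ and $\lambda$ be as in Lemma 8(d).

**Lemma 14.** *One of the following holds.*

(A) *$|C'|=8$, and all vertices of $C$ have degree at most six.*

(B) *$|C'|=9$, all vertices of $C'$ have degree five, and at most one vertex of $C$ has degree greater than six.*

*In both cases, some vertex of $C$ and both of its interior neighbors have degree five.*

*Proof.* Let $r=|C'|=\sum_i(\deg u_i-4)$. By Lemma 13, at least three vertices of $C$ have degree at least six, so $r\ge8$. A face of a connected simple plane graph on $n$ vertices has length at most $2(n-1)$. Hence
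$$r-5\le\lambda\le2(|J|-1)\le2(11-r).$$
Thus $r\le9$. If $r=9$, then $\lambda=r-5$, so all vertices of $C'$ have degree five. The bounds on the degrees in $C$ follow from the formula for $r$, as does the last claim in case (B).

In case (A), two non-consecutive vertices of $C$ have degree five. If the last claim fails, each has a neighbor of degree at least six on $C'$, and so $\lambda\ge5$. Since $|J|\le4$, some vertex has exactly one neighbor in $J$. Its other neighbors form a path on at least four vertices of $C'$. The internal vertices of this path have just one neighbor in $J$, so they are shared and have degree five. Two consecutive ones prove the claim after all. ∎

Let $u_0$ be the vertex given by Lemma 14. Let $w_{-1}w_0w_1w_2w_3$ be a path in $C'$ such that $w_1$ is adjacent to $u_0,u_1$ and $w_2$ is adjacent to $u_0,u_4$. The vertices $w_1,w_2$ have the same unique neighbor $y$ in $J$, and $y$ is also adjacent to $w_0$ and $w_3$. By Lemma 13, $u_1$ and $u_4$ have degree at least six.

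**Lemma 15.** *If $y$ has degree five, then $w_0$ and $w_3$ have degree at least six.*

*Proof.* Suppose not. By (A) or (B) and symmetry, we may assume that $w_0$ has degree five and $u_1$ has degree six. Let $y'\in J$ be the fifth neighbor of $y$. Then $w_0,w_1,w_2,y$ form the interior of a copy of $P_4$ with boundary $y'w_{-1}u_1u_0u_4w_3$. Deleting these four vertices and $u_0,u_1$ from $D$ leaves a patch $X$ with boundary $y'w_{-1}u_2u_3u_4w_3$.

We use $\Phi=a_3+a_0+a_1-b_3$. To compute $b_3$, $a_1$ and $a_0$, color $C$ by $32141$, $32131$ and $32121$, respectively. By Table 1 and Lemma 6, seven colorings of $y'w_{-1}w_3$ extend into $P_4$. The following table gives their numbers of extensions and the resulting types on the boundary of $X$.

| $y'w_{-1}w_3$ | 132 | 133 | 134 | 234 | 143 | 243 | 244 |
|---|---|---|---|---|---|---|---|
| extensions into $P_4$ | 1 | 1 | 1 | 2 | 2 | 2 | 2 |
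| type for $b_3$ | $t_2$ | $\alpha_4$ | $\alpha_2$ | $\beta_4$ | $\alpha_6$ | $\beta_3$ | $\alpha_1$ |
| type for $a_1$ | $\alpha_6$ | $o$ | $\alpha_6$ | $\beta_3$ | $\alpha_2$ | $\beta_4$ | $\gamma_1$ |
| type for $a_0$ | $\alpha_2$ | $\alpha_4$ | $t_2$ | $s_4$ | $t_2$ | $s_4$ | $\ell_1$ |

Therefore
$$a_0+a_1-b_3=o+2\alpha_2+2t_2+4s_4+2\gamma_1+2\ell_1-2\alpha_1\ge2\ell_1-2\alpha_1\ge-2t_1.$$
For $a_3$, color $C$ by $21231$. The colorings $133$, $433$ and $432$ of $y'w_{-1}w_3$ all extend into $P_4$, and they give the types $\alpha_3$, $t_1$ and $s_3$ on $X$. So $a_3\ge\alpha_3+t_1+s_3\ge2t_1$. Hence $\Phi(D)\ge0$, a contradiction. ∎

*Proof of Theorem 2.* The disk $D-u_0$ is tight and thick, so by Lemma 9 it has at least ten interior vertices. Thus $T$ has exactly 18 vertices.

We compare $D$ with the 5-patch $D^*=T-u_0$. Both arise from $D-u_0$ as in Lemma 10, with labelings that differ by a rotation by three. The form
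$$\Phi-a_0=s_3+s_6+d_1+d_2-\ell_3-z$$
is invariant under this rotation. Hence
$$\Phi(D)\ge\Phi(D^*)-a^*,$$
where $a^*$ counts the extensions to $D^*$ of a 3-coloring of its boundary in which the color of $v$ appears once.

Now apply Lemma 10 to $D^*$ with its boundary written as $w_2u_4vu_1w_1$. The patch $X_2=D^*-w_2$ has boundary $vu_1w_1yw_3u_4$. We get $\Phi(D^*)\ge2k_2(X_2)$ and $a^*=(s_6+d_2)(X_2)$. Moreover $X_2=H_3X_3$, where the disk $X_3=X_2-w_1$ has boundary $vu_1w_0yw_3u_4$ and nine interior vertices. By Observation 7,
$$\Phi(D)\ge(2k_3-t_2-s_4)(X_3).\tag{3}$$

We claim that $X_3$ is tight. Since $D$ is tight, it suffices to consider a cycle $K\subseteq X_3$ of length at most five through $v$. It avoids $J$ and has at most two vertices on $C'$. As $C'$ is chordless, every vertex on the side of $K$ away from $J$ belongs to $C$ and has all its interior neighbors on $K$. Any two vertices of $C$ have at least three interior neighbors in total, so this side contains at most one vertex. It is the side within $X_3$, because the side not within $X_3$ contains $u_0,w_1,w_2$. This proves the claim.

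If $y$ has degree at least six, then $X_3$ is thick. By Lemma 9 it is $RP_3$ or $Q$. Under any labeling, Table 1 gives $k_3\ge5$ and $t_2+s_4\le5$. So $\Phi(D)>0$ by (3).

If $y$ has degree five, then $X_3=H_4X_4$, where $X_4=X_3-y$ has eight interior vertices and is thick by Lemma 15. So $X_4$ is $RP_2$. Under any labeling, Table 1 gives $k_4\ge5$, $\alpha_i\le2$ and $\beta_i=0$. By (3) and Observation 7,
$$\Phi(D)\ge(2k_4-\alpha_2-\alpha_6-\beta_3-\beta_4)(X_4)>0.$$
Both cases contradict $\Phi(D)<0$. ∎

Finally, we translate the theorem into the language of [6]. A *plane near-cubic graph* $\tilde G$ with $d(\tilde G)=5$ is a connected plane graph $G$ with one vertex $v$ of degree five and all other vertices of degree three. The half-edges at $v$ are numbered in cyclic order. For each assignment of three colors to these half-edges, $n_{\tilde G}$ counts the extensions to 3-edge-colorings that are proper at every vertex other than $v$.

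The cone $B_5'$ is generated by the vectors $n_{\tilde G}$ of eleven such graphs. In five of them $G-v$ is a single vertex and $v$ has a loop, in five $G-v$ is a path on three vertices, and in one it is a 5-cycle. The duals of these graphs have count vectors $\mathbf p_i$, $\mathbf q_i$ and $\mathbf a$, respectively.

**Corollary 16.** *Every plane near-cubic graph $\tilde G$ with $d(\tilde G)=5$ and fewer than 30 vertices satisfies $n_{\tilde G}\in B_5'$.*

*Proof.* Let $D$ be the dual of $G$, with the face corresponding to $v$ as its outer face. It is a 5-patch, and by Euler's formula it has $|V(G)|/2+3$ vertices, so at most 17.

Identify the four colors with $\mathbb Z_2^2$, and give each edge of $G$ the sum of the colors on its two sides. Once the color of $u_0$ is fixed, this is a bijection between the colorings of $D$ and the nowhere-zero $\mathbb Z_2^2$-flows of $G$ [9]. These flows are exactly the 3-edge-colorings of $\tilde G$. The bijection respects boundary colorings, and so identifies $N_D$ with $n_{\tilde G}$. The claim follows from Theorem 2 and Lemma 5. ∎
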